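\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal F}
\newcommand{\PO}{\mathfrak{PO}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Units and Integral Forms of the Fukaya Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fukaya algebra over $\Z$ of any closed, connected, relatively-spin Lagrangian in a closed symplectic manifold can be made strictly unital. We then show that no construction of an integral Fukaya algebra can recover the rational one in general: in every dimension $2n\geq8$ there is a Lagrangian torus whose rational Fukaya algebra is not defined over any finitely generated ring. For toric fibres a bulk deformation restores integrality, but one of degree at most two does not always suffice.
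\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a closed, connected, relatively-spin Lagrangian submanifold of a closed symplectic manifold $(X,\omega)$. In \cite{FOOO09}, Fukaya-Oh-Ohta-Ono attach to $L$ a unital, gapped, filtered $A_\infty$-algebra $\F(L)$ with rational coefficients, well-defined up to homotopy equivalence. To discuss other coefficients we set, for a commutative ring $R$,
\[
\Lambda^R:=\Big\{\sum_i a_iT^{E_i}: a_i\in R,\ E_i\in\R,\ E_i\to\infty\Big\}.
\]
We write $v$ for the lowest exponent of $T$, and $\Lambda_0^R$, $\Lambda_+^R$ for the subsets where $v\geq0$, $v>0$. The Novikov ring of \cite{FOOO09} is $\Lambda^R_{0,nov}:=\Lambda_0^{R[e^{\pm1}]}$, where $\deg e=2$. There are two integral versions of $\F(L)$.

\begin{theorem}[{\cite[Theorem 1.1]{FOOO13}}]\label{spherical}
Suppose that $X$ is spherically positive, that is, all non-constant spheres holomorphic for some compatible $J$ have positive Chern number. Then $L$ has a (homotopy) unital filtered $A_\infty$-algebra over $\Lambda^\Z_{0,nov}$ whose tensor product with $\Q$ is homotopy equivalent to $\F(L)$.
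\end{theorem}

\begin{theorem}[\cite{Rab24}]\label{rabah}
For every $(X,L)$, the Morse complex $CM(f;\Lambda^\Z_{0,nov})$ of a Morse-Smale pair on $L$ has a curved, gapped, filtered $A_\infty$-structure, which deforms the Morse $A_\infty$-algebra by counts of pseudo-holomorphic disks.
\end{theorem}

Rabah removes the hypothesis on $X$ by using the perturbations of \cite{FO01}, \cite{BX22}, and in the sequel \cite{Rab26} he constructs bimodules and the Floer homology of unobstructed Lagrangians. Two conclusions of Theorem \ref{spherical} are missing from Theorem \ref{rabah}: the unit, and the comparison with $\F(L)$. As far as we know, neither has been decided in general. We prove that the first always holds and that the second is false.

\begin{theorem}\label{MainUnit}
For every $(X,L)$, the algebra of Theorem \ref{rabah} is isomorphic over $\Lambda^\Z_{0,nov}$ to a strictly unital, curved, gapped, filtered $A_\infty$-structure on the same Morse complex.
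\end{theorem}

Thus weak bounding cochains $b$, for which $\sum_km_k(b,\dots,b)$ is a multiple of the unit, make sense over $\Z$ and over every field. Each has a potential value and a Floer cohomology.

For the comparison we put $e=1$, keep only the grading modulo $2$, and extend the coefficients of $\F(L)$ to $\C$. This makes a negative answer stronger.

\begin{definition}
A gapped algebra $B$ over $\C$ is \emph{defined over} a subring $R\subset\C$ if it is homotopy equivalent to $A\otimes_R\C$ for some gapped algebra $A$ on a free $R$-module of finite rank. Neither $A$ nor the equivalence is required to be unital, and no condition is put on the lattice.
\end{definition}

\begin{theorem}\label{MainResult}
For every $n\geq4$ there is a projective toric manifold $X$ of real dimension $2n$, with a toric fibre $L$, such that $\F(L)$ is not defined over any finitely generated subring of $\C$. In particular, whatever choices are made, the algebra of Theorem \ref{rabah} does not become homotopy equivalent to $\F(L)$ over $\Q$.
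\end{theorem}

So the comparison in Theorem \ref{spherical} cannot be extended to all $X$ by any method, even after inverting finitely many primes. Four-manifolds are spherically positive \cite{FOOO13}, so only dimension six is left undecided.

One can try to repair the comparison with a bulk class $\bb$. Write $\F(L,\epsilon,\bb)$ for the algebra deformed by $\bb$ and twisted by a rank one local system $\epsilon$ with holonomies $\epsilon_a\in\C^*$.

\begin{theorem}\label{MainBulk}\leavevmode
\begin{enumerate}
\item Every compact toric manifold has a bulk class $\bb$, with coefficients in $\Lambda_+^\C$, such that $\F(L,\epsilon,\bb)$ is defined over $\Z[\epsilon_a^{\pm1}]$ for all toric fibres $L$ and all $\epsilon$.
\item Let $(X,L)$ be the pair of Theorem \ref{MainResult} with $n=4$. For every $\bb\in H^0(X;\Lambda^\C_+)\oplus H^2(X;\Lambda^\C_+)$ there is an $\epsilon$ with $\epsilon^4=1$ such that $\F(L,\epsilon,\bb)$ is not defined over any finitely generated subring of $\C$.
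\end{enumerate}
\end{theorem}

Part (2) says that no shift of the curvature and no change of the Novikov parameters removes the obstruction. Part (1) combines the versality theorem of \cite{FOOO16} with a classification of the kind found in \cite{Efi12}, \cite{Smi21}; see \cite{WX18} for a related comparison by quasimaps. It is natural to expect that, for every $X$, the algebra of Theorem \ref{rabah} is rationally a bulk deformation of $\F(L)$. We do not prove this, even for toric $X$. Nor do we address the dependence of that algebra on choices.

The proofs have two ingredients.

\subsection{Normalized Cochains}
The unit is obtained by algebra alone, so the perturbations need not be compatible with forgetful maps. We use the normalization of Eilenberg-MacLane \cite{EM47}, following Seidel's treatment of uncurved $A_\infty$-categories over a field \cite[Lemma 2.1]{Sei08}. A weight that combines arity and energy lets the argument run in the curved case and over any ring.

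\subsection{Critical Values}
A non-degenerate critical value of the potential is an invariant of $\F(L)$. A variant of Eisenstein's theorem on algebraic power series shows that, if $\F(L)$ is defined over a finitely generated ring, then so is this value. For toric fibres it is an eigenvalue of quantum multiplication by $c_1$ \cite{FOOO16}. We study this eigenvalue in a fourfold containing a rational curve with normal bundle $\mathcal O(-1)^{\oplus3}$. For every odd prime $p$, its coefficient of $T^{6p+3}$ has $p$-adic valuation $-2$. Fractional Gromov-Witten invariants in the presence of such a curve already occur in Gathmann's computations for blow-ups of $\CP^4$ \cite{Gat01}. Fractional structure constants alone do not suffice here, since an equivalence could remove them.

\subsection{Organization}
\textbf{Section 2} treats units and proves Theorem \ref{MainUnit}. \textbf{Section 3} finds the denominators of the eigenvalue, and \textbf{Section 4} turns them into an obstruction. \textbf{Section 5} proves Theorems \ref{MainResult} and \ref{MainBulk}. The results that we quote on toric Floer theory are stated in \textbf{Appendix A}, and the mirror theorem in \textbf{Appendix B}.

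\section{Strict Units}
\subsection{Preliminary Constructions}
Let $C$ be a $\Z/2$-graded free $R$-module of finite rank. A \emph{cochain} is a sum $\phi=\sum\phi_{k,E}T^E$ of maps $\phi_{k,E}:C[1]^{\otimes k}\to C[1]$, where $k\geq0$ and $E$ lies in a discrete monoid $G\subset\R_{\geq0}$. We write $\phi_k$ for its part of arity $k$ and $\bar\phi$ for its part with $E=0$. Let $\psi\circ_i\phi$ be the insertion of $\phi$ in the $i$-th slot of $\psi$, with the Koszul sign for the shifted degrees. Put $\psi\circ\phi:=\sum_i\psi\circ_i\phi$, with graded commutator $[\psi,\phi]$.

A \emph{gapped algebra} over $R$ is an odd cochain $m$ with $\bar m_0=0$ and $m\circ m=0$. Morphisms are the gapped filtered $A_\infty$-homomorphisms $\ff$ of \cite{FOOO09}; they may have a term $\ff_0$ of positive valuation. Such an $\ff$ is an isomorphism if $\bar\ff_1$ is invertible. Over a field, it is a homotopy equivalence if and only if $\bar\ff_1$ is a quasi-isomorphism \cite[Theorem 4.2.45]{FOOO09}. For odd $b\in C\otimes\Lambda_+^R$, we denote by $m^b$ the structure obtained by inserting $b$ in all possible ways, so that $m_0^b=\sum_km_k(b,\dots,b)$.

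\begin{definition}
Fix an even element $\one$ of a basis of $C$. A cochain is \emph{$i$-normalized} if it vanishes whenever one of its first $i$ arguments is $\one$, and \emph{normalized} if this holds for all $i$. We call $\bar m_2$ \emph{unital} if
\[
\bar m_2(\one,x)=(-1)^{|x|}\bar m_2(x,\one)=x.
\]
We call $m$ \emph{strictly unital} if moreover $m-\bar m_2$ is normalized. An isomorphism $\ff$ with $\bar\ff_1=\id$ is strictly unital if $\ff-\id$ is normalized.
\end{definition}

Choose $N$ so that $NE\geq3$ for all non-zero $E\in G$. Give $\phi_{k,E}T^E$ the \emph{weight} $k-1+NE$, and write $\phi^{[w]}$ for the part of weight $w$. Weights add under $\circ$, and only finitely many pairs $(k,E)$ lie below any given weight. The weights of $\bar m_1$ and $\bar m_2$ are $0$ and $1$, and every other part of $m$ has weight at least $2$. Put
\[
\partial:=[\bar m_1,\cdot\,],\qquad\delta:=[\bar m_2,\cdot\,].
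\]

An even cochain $\phi$ of weight $\geq1$ determines a unique structure $\phi_*m$ for which $\id+\phi:(C,m)\to(C,\phi_*m)$ is an isomorphism. If $\phi$ has weight $\geq w-1\geq1$ and $\partial\phi$ has weight $\geq w$, then
\begin{equation}\label{gauge}
\phi_*m\equiv m-\partial\phi-\delta\phi\qquad\text{modulo weight}\geq w+1.
\end{equation}
Indeed, the morphism equation reads $\phi_*m-m=-[m,\phi]-(\phi_*m-m)\circ\phi-\cdots$. The omitted terms insert at least two copies of $\phi$ in $\phi_*m$, and so have weight $\geq2w-1$.

\subsection{Normalization}
In this subsection $\bar m_1(\one)=0$ and $\bar m_2$ is unital. Regard $\one$ as an odd cochain of arity zero, and put $s_i\phi:=(-1)^{|\phi|}\phi\circ_i\one$. This is zero on arities less than $i$, and it lowers the weight by one.

\begin{lemma}\label{EM}
We have $\partial s_i=-s_i\partial$, and $\delta$ preserves $i$-normalized cochains. If $\phi$ is $(i-1)$-normalized, then $\phi+\delta s_i\phi+s_i\delta\phi$ is $i$-normalized.
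\end{lemma}
\begin{proof}
The first identity follows from $\bar m_1(\one)=0$. Each term of $\delta\phi$ multiplies two adjacent arguments, or multiplies the output of $\phi$ by an outer argument. If $x_j=\one$, the two terms in which $x_j$ is multiplied cancel. In the other terms, $\one$ is the $(j-1)$-th or the $j$-th argument of $\phi$. This gives the second claim. It also shows that the cochain in the last claim is $(i-1)$-normalized.

Now put $x_i=\one$. In $\delta s_i\phi$, only the terms with the multiplication to the right of $x_i$ survive. In $s_i\delta\phi$, we evaluate $\delta\phi$ on two adjacent units, and the terms with the multiplication to their left vanish. Those with the multiplication to their right cancel the surviving terms of $\delta s_i\phi$, because two odd operations are performed in opposite orders. The three remaining terms multiply a unit, and add up to $-\phi(x_1,x_2,\dots)$. Associativity of $\bar m_2$ has not been used.
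\end{proof}

\begin{proposition}\label{unit}
Over any ring $R$, there is an even $\phi$ of weight $\geq1$ such that $\phi_*m$ is strictly unital.
\end{proposition}
\begin{proof}
Let $w\geq2$. Suppose that $m^{[u]}$ is normalized for $2\leq u<w$, and that $m^{[w]}$ is $(i-1)$-normalized. Compositions of normalized cochains are normalized, and so is the associator $\bar m_2\circ\bar m_2$. Hence the equation $m\circ m=0$, in weights $w$ and $w+1$, shows that
\[
\partial m^{[w]}\qquad\text{and}\qquad\partial m^{[w+1]}+\delta m^{[w]}
\]
are normalized. Both are therefore killed by $s_i$.

Take $\phi:=-s_im^{[w]}-s_im^{[w+1]}$. Since $\partial s_im^{[w]}=0$, equation \eqref{gauge} applies. Passing to $\phi_*m$ changes nothing below weight $w$, and replaces $m^{[w]}$ by
\[
m^{[w]}+\delta s_im^{[w]}+\partial s_im^{[w+1]}=m^{[w]}+\delta s_im^{[w]}+s_i\delta m^{[w]}.
\]
This is $i$-normalized by Lemma \ref{EM}. The arity in weight $w$ is bounded, so finitely many steps normalize $m^{[w]}$, and we move to the next weight. The composite of all these isomorphisms converges, since the weights of the cochains $\phi$ tend to infinity.
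\end{proof}

\begin{proposition}\label{unitalmap}
Let $m,m'$ be strictly unital structures on $C$ over $\C$, with $\bar m_1=\bar m'_1=0$. If there is an isomorphism $\ff:(C,m)\to(C,m')$ with $\bar\ff_1=\id$, then there is a strictly unital one.
\end{proposition}
\begin{proof}
Here $\bar m_2=\bar m_2'$ is associative, so $\delta^2=0$. Suppose that $\ff^{[u]}$ is normalized for $1\leq u<w$, and let $\phi$ be the sum of these terms. Then $\phi_*m$ is strictly unital, by induction on the weight in the morphism equation. By \eqref{gauge}, the part of $\phi_*m-m'$ of weight $w+1$ is $\delta\ff^{[w]}$, which is therefore normalized.

Apply $1+\delta s_i$ to $\ff^{[w]}$ for $i=1,2,\dots$ in turn. By Lemma \ref{EM}, this yields an odd $\psi$ of weight $w-1$ such that $\ff^{[w]}+\delta\psi$ is normalized. The coderivation of the bar construction given by $[m,\psi]$ commutes with $m$ and has weight $\geq w$. Its exponential is thus an automorphism of $(C,m)$, equal to $\id+\delta\psi$ up to weights greater than $w$. Precomposing $\ff$ with it normalizes $\ff^{[w]}$, and the process converges as before.
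\end{proof}

\subsection{Proof of Theorem \ref{MainUnit}}
The reduction $\bar m$ is the Morse $A_\infty$-algebra on $C=CM(f;\Z)$. It is graded in degrees $0,\dots,\dim L$, and its cohomology is the ring $H^*(L;\Z)$; see \cite{Abo11}, \cite{Rab24}. Let $\one\in C^0$ be the cocycle representing the unit. It generates the kernel of $\bar m_1$ on $C^0$, so it belongs to a basis. Since $C^{-1}=0$, we have $\bar m_2(\one,\one)=\one$.

The chain map $l:=\bar m_2(\one,\cdot)$ is a quasi-isomorphism of a bounded free complex, hence a homotopy equivalence. The operation $\bar m_3(\one,\one,\cdot)$ gives a homotopy $l^2\simeq l$, and so $l\simeq\id$. The same holds for $x\mapsto(-1)^{|x|}\bar m_2(x,\one)$.

Both homotopies have degree $-1$, so they vanish on $\one$. Hence there is $\phi:C\otimes C\to C$ of degree $-1$ whose restrictions to $\one\otimes C$ and $C\otimes\one$ are these homotopies, with the signs that make $\bar m_2-\partial\phi$ unital. This is the product of the reduction of $\phi_*m$. Now apply Proposition \ref{unit} to $\phi_*m$ over $R=\Z[e^{\pm1}]$. All the steps respect the $\Z$-grading. \qed

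\section{Quantum Cohomology of a Toric Fourfold}
\subsection{Construction}
Let $Y$ be the fibre product over $\CP^1$ of three copies of $\mathbb P(\mathcal O\oplus\mathcal O(-1))$. In this section $a\in\{0,1,2,3\}$ and $i\in\{1,2,3\}$. The eight toric divisors of $Y$ have classes $\xi_0,\xi_0,\xi_i$ and $\eta_i:=\xi_i-\xi_0$, and
\[
H:=H^*(Y;\Q)=\Q[\xi_0,\dots,\xi_3]/(\xi_0^2,\ \xi_i\eta_i),\qquad c_1=-\xi_0+2(\xi_1+\xi_2+\xi_3).
\]
The monomials $\xi^\alpha=\prod_{a\in\alpha}\xi_a$, for $\alpha\subset\{0,1,2,3\}$, form an integral basis. The effective classes are the $d\in\Z_{\geq0}^4$, where $d_a=\langle\xi_a,d\rangle$. We write $Q_a$ for the Novikov variables and $\star$ for the small quantum product. We give $Y$ the K\"ahler class $5\xi_0+2\xi_1+4\xi_2+4\xi_3$.

To allow for bulk classes of degree two, let $K:=\Q[\kappa_0^{\pm1},\dots,\kappa_3^{\pm1}]$ and substitute
\begin{equation}\label{subst}
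Q_i=r_i^2,\qquad Q_0=\frac{r_0^2}{r_1r_2r_3},\qquad\text{where }r_a:=\kappa_aT^{\nu_a},\quad\nu:=(5,1,2,2).
\end{equation}
At $\kappa=1$ this is $Q^d=T^{\omega(d)}$. The group
\[
\Gamma:=\{\epsilon\in(\C^*)^4:\epsilon_i^2=1,\ \epsilon_0^2=\epsilon_1\epsilon_2\epsilon_3\}
\]
has order $16$. It acts on $\kappa$ by multiplication and fixes each $Q_a$. We call a series \emph{$p$-integral} if all its rational coefficients lie in $\Z_{(p)}$.

\begin{theorem}\label{eigen}
There is a series $\lambda(\kappa)=\sum_kc_k(\kappa)T^k\in K[[T]]$ with the following properties.
\begin{enumerate}
\item The eigenvalues of $c_1\star$ are the sixteen series $\lambda(\epsilon\kappa)$, $\epsilon\in\Gamma$.
\item $\lambda=2(r_0+r_1+r_2+r_3)+O(T^8)$.
\item Let $p$ be an odd prime. Then $c_k$ is $p$-integral for $k<6p+3$. Moreover, there is $c\in\Q$ of $p$-adic valuation $-2$ such that
\[
c_{6p+3}T^{6p+3}-c\,Q_0^pr_1^{p-1}r_2r_3
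\]
is $p$-integral.
\end{enumerate}
\end{theorem}

\subsection{The Mirror Map}
Let $\Phi_t(\xi):=\sum_\alpha t_\alpha\xi^\alpha$. We regard it as a polynomial of degree at most one in each of four variables, with partial derivatives $\partial_a\Phi_t$. The big $I$-function of $Y$ is
\[
I=\sum_{d}Q^de^{\Phi_t(\xi+dz)/z}I_d,\qquad
I_d=\frac1{\prod_{j=1}^{d_0}(\xi_0+jz)^2}\prod_{i=1}^3\frac{\prod_{j\leq0}(\eta_i+jz)}{\prod_{j\leq d_i-d_0}(\eta_i+jz)\prod_{j=1}^{d_i}(\xi_i+jz)}.
\]
By Theorem \ref{mirror}, $I=S_\sigma\Upsilon$, where $\sigma\in H[[t,Q]]$ and $\Upsilon$ contains no negative powers of $z$.

Define an operator $M$ on $H$ by $M\xi^\alpha:=z\partial_{t_\alpha}I$. By \eqref{Sprop} we have $M=S_\sigma P$, where
\[
P\xi^\alpha=z\partial_{t_\alpha}\Upsilon+\partial_{t_\alpha}\sigma\star_\sigma\Upsilon.
\]
Here $M\equiv\id$ modulo $(t,Q)$, the operator $S_\sigma-\id$ has only negative powers of $z$, and $P$ has none. So this is the Birkhoff factorization of $M$. Its factors are computed order by order in $(t,Q)$ by ring operations and by separating powers of $z$. In particular, no new denominators arise. The mirror map is then $\sigma=[z^{-1}]S_\sigma1$.

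Put $\deg z=\deg\xi_a=1$, $\deg Q^d=\langle c_1,d\rangle$ and $\deg t_\alpha=1-|\alpha|$. Then $M$ is homogeneous of degree $0$, so $\sigma$ is homogeneous of degree $1$.

\begin{lemma}\label{tstar}
We have $\sigma\equiv\sum t_\alpha\xi^\alpha$ modulo $(Q_0,t)^2$. Hence $\sigma(t,Q)=0$ has a unique solution $t^*$ divisible by $Q_0$, and it is divisible by $Q_0^2$. Every monomial $Q^d$ of $t^*_\alpha$ satisfies
\begin{equation}\label{degree}
2(d_1+d_2+d_3)=d_0+1-|\alpha|.
\end{equation}
\end{lemma}
\begin{proof}
For $d\neq0$ with $d_0\leq1$ we have $I_d=O(z^{-2})$. So, at $t=0$ and modulo $Q_0^2$, we get $\Upsilon=1$ and $\sigma=0$.

For $d\neq0$ with $d_0=0$ we have $(\xi+dz)^\alpha I_d=O(z^{-1})$. So, at $t=Q_0=0$, we get $P=\id$, and hence $\partial_{t_\alpha}\sigma=\xi^\alpha$.

The solution is now found by iteration, and \eqref{degree} is homogeneity.
\end{proof}

We write $\Phi:=\Phi_{t^*}=\sum_{k\geq2}Q_0^k\Phi^{(k)}$, where $\Phi^{(k)}$ does not involve $Q_0$. The next lemma is a deformed Batyrev presentation, in the spirit of \cite{Iri17}.

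\begin{lemma}\label{batyrev}
The small quantum ring $(H[[Q]],\star)$ contains elements $\zeta_0,\dots,\zeta_3$ such that
\begin{gather}
\zeta_0^2=Q_0e^{\partial_0\Phi(\zeta)}\prod_i(\zeta_i-\zeta_0),\qquad\zeta_i(\zeta_i-\zeta_0)=Q_ie^{\partial_i\Phi(\zeta)},\label{rel}\\
c_1=-\zeta_0+2\sum_i\zeta_i+\Phi(\zeta)-\sum_a\zeta_a\partial_a\Phi(\zeta).\label{euler}
\end{gather}
\end{lemma}
\begin{proof}
Write $t_a:=t_{\{a\}}$. The operator $D_a:=z\partial_{t_a}$ multiplies the $d$-th term of $I$ by $\xi_a+d_az$. Let $1_a$ be the $a$-th basis vector of $\Z^4$. Then
\begin{align*}
(\xi_0+d_0z)^2I_d&=\prod_i\big(\eta_i+(d_i-d_0+1)z\big)I_{d-1_0},\\
(\xi_i+d_iz)\big(\eta_i+(d_i-d_0)z\big)I_d&=I_{d-1_i}.
\end{align*}
When $d-1_a$ has a negative entry the right side is read as zero, and the left side vanishes by the relations of $H$. Also $\Phi_t(\xi+z1_a)=\Phi_t(\xi)+z\partial_a\Phi_t(\xi)$. With all functions of $t$ written to the left of the $D_a$, we obtain
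\begin{gather*}
D_0^2I=Q_0e^{\partial_0\Phi_t(D)}\prod_i(D_i-D_0)I,\qquad D_i(D_i-D_0)I=Q_ie^{\partial_i\Phi_t(D)}I,\\
z\partial_{t_\alpha}I=D^\alpha I,\qquad D_aI=(\xi_a+zQ_a\partial_{Q_a})I.
\end{gather*}

Put $\zeta_a:=\partial_{t_a}\sigma$. By \eqref{Sprop}, $D_a(S_\sigma u)=S_\sigma(z\partial_{t_a}u+\zeta_a\star_\sigma u)$. In each of the four equations we cancel $S_\sigma$, set $z=0$, and divide by the invertible element $\Upsilon|_{z=0}$. The first two give \eqref{rel} for $\Phi_t$ and $\star_\sigma$. The last two give
\[
\partial_{t_\alpha}\sigma=\zeta^\alpha,\qquad Q_a\partial_{Q_a}\sigma=\zeta_a-\xi_a,
\]
where $\zeta^\alpha$ is a quantum product.

Now set $t=t^*$, so that $\sigma=0$. Euler's identity for the homogeneous series $\sigma$ becomes
\[
\sum_\alpha(1-|\alpha|)t^*_\alpha\zeta^\alpha-(\zeta_0-\xi_0)+2\sum_i(\zeta_i-\xi_i)=0,
\]
which is \eqref{euler}.
\end{proof}

\subsection{Denominators}
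Fix an odd prime $p$. Let $S^0$ be the value of $S_\sigma$ at $t=Q_0=0$, where it equals $M$. Let $I^{(p)}$ be the coefficient of $Q_0^p$ in $I|_{t=0}$. Put
\[
\theta:=[z^{-1}]\,(S^0)^{-1}I^{(p)}.
\]
We expand $\theta$ in the basis $\xi^\alpha$ and regard it as a polynomial. Like $\Phi^{(p)}$, it satisfies \eqref{degree} with $d_0=p$.

\begin{lemma}\label{linear}
The polynomials $\Phi^{(k)}$ for $k<p$, and $\Phi^{(p)}+\theta$, are $p$-integral.
\end{lemma}
\begin{proof}
By \eqref{degree}, the monomials in question have $d_i\leq(p+1)/2<p$. Also $Q_0^2$ divides $t^*$. So we may work modulo the $Q_i^p$ and the monomials $Q_0^kt^\gamma$ with $k+2|\gamma|>p$. In this quotient, $Q_0^p$ annihilates $Q_0$ and $t$.

The denominators of $M$ come from the factorials in the exponential and from the integers $j\leq\max_ad_a$. Hence $M=M'+Q_0^pM^{(p)}$, where $M'$ is $p$-integral and $M^{(p)}1=I^{(p)}$. The Birkhoff factors $S',P'$ of $M'$ are $p$-integral, and equal $S^0,\id$ at $t=Q_0=0$. Those of $M$ are therefore
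\[
S'+Q_0^pS^0\big[(S^0)^{-1}M^{(p)}\big]_{<0},\qquad P'+Q_0^p\big[(S^0)^{-1}M^{(p)}\big]_{\geq0},
\]
where the subscripts select powers of $z$.

It follows that $\sigma=\sigma'+Q_0^p\theta$, where $\sigma'$ is $p$-integral and $\sigma'\equiv\sum t_\alpha\xi^\alpha$ modulo $(Q_0,t)^2$. Iteration gives a $p$-integral solution $t'$ of $\sigma'=0$. As $Q_0^p$ annihilates $Q_0$ and $t$, we get $\Phi=\Phi_{t'}-Q_0^p\theta$ in the quotient.
\end{proof}

\begin{lemma}\label{theta}
With $Q_i=r_i^2$, we have
\[
\theta(0,r_1,r_2,r_3)=\frac{r_1r_2r_3}{(p!)^2}\sum_{k_1+k_2+k_3=p-2}\ \prod_ig_{k_i}r_i^{k_i},
\]
where the $g_k$ are $p$-integral rational numbers, and $g_0$ and $g_{p-2}$ are $p$-adic units.
\end{lemma}
\begin{proof}
The operator $S^0$ preserves the ideal $(\xi_0)$. On $H/(\xi_0)=\bigotimes_i\Q[\xi_i]/(\xi_i^2)$ it induces the tensor product of three copies of the operator
\[
U1=\sum_{k\geq0}\frac{Q^k}{\prod_{j=1}^k(\xi+jz)^2},\qquad U\xi=(\xi+zQ\partial_Q)U1.
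\]
We have $(\xi+zQ\partial_Q)U\xi=Q\,U1$. So $U$ solves a traceless linear differential equation, and $\det U=1$. Therefore $U^{-1}\xi=A\xi-B$, where
\[
A=\sum_k\frac{Q^k}{(k!)^2z^{2k}},\qquad B=\sum_k\frac{kQ^k}{(k!)^2z^{2k-1}}
\]
are the components of $U1$ and $U\xi$ along $1$. Modulo $\xi_0$ and the $Q_i^p$,
\[
I^{(p)}=\frac1{(p!)^2z^{2p}}\prod_i\Big(\xi_i\sum_{j<p}\frac{(-z)^{p-1-j}(p-1-j)!}{j!\,z^j}Q_i^j\Big).
\]
Apply $U^{-1}$ in each factor, substitute $\xi_i=r_i$ and $Q_i=r_i^2$, and take the coefficient of $z^{-1}$. This gives the stated formula, with
\[
\sum_kg_kw^k=\Big(\sum_{j<p}(-1)^j\frac{(p-1-j)!}{j!}w^{2j}\Big)\Big(\sum_k\frac{(-w)^k}{\lfloor k/2\rfloor!\,\lceil k/2\rceil!}\Big).
\]
The $g_k$ with $k\leq p-2$ are $p$-integral, and $g_0=(p-1)!$.

Write $p-2=2l+1$. Wilson's theorem gives $(-1)^j(p-1-j)!\equiv-1/j!\pmod p$. So, by Vandermonde's identity,
\[
g_{p-2}\equiv\sum_{j=0}^l\frac1{(j!)^2(l-j)!\,(l+1-j)!}=\frac1{l!\,(l+1)!}\binom{2l+1}{l}\not\equiv0\pmod p.\qedhere
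\]
\end{proof}

\subsection{Proof of Theorem \ref{eigen}}
Make the substitution \eqref{subst}. By \eqref{degree}, a monomial $Q^d$ of $t^*_\alpha$ has $T$-order at least $6d_0+1-|\alpha|$. So, at a point $\zeta_a=r_ax_a$,
\begin{equation}\label{orders}
Q_0^k\Phi^{(k)}=O(T^{6k+1}),\qquad Q_0^k\partial_a\Phi^{(k)}=O(T^{6k}).
\end{equation}
In the unknowns $x_a$, the relations \eqref{rel} read
\begin{equation}\label{xrel}
x_0^2=e^{\partial_0\Phi}\prod_i\Big(x_i-\frac{r_0}{r_i}x_0\Big),\qquad x_i\Big(x_i-\frac{r_0}{r_i}x_0\Big)=e^{\partial_i\Phi}.
\end{equation}
Here $r_0/r_i=O(T^3)$ and $\partial_a\Phi=O(T^{12})$. Modulo $T$ the solutions are the points of $\Gamma$, and the Jacobian determinant at $x=1$ is $16$. By Hensel's lemma there is a unique solution $x\in K[[T]]^4$ with $x\equiv1$. Let $\lambda$ be the right side of \eqref{euler} at this solution.

We have $x=1+O(T^3)$. Hence $\zeta_0=r_0+O(T^8)$ and $\zeta_i=r_i+r_0/2+O(T^8)$, which gives (2).

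For (1), specialize the $\kappa_a$ to algebraically independent complex numbers. This embeds $K[[T]]$ in the algebraically closed field $\Lambda^\C$. Choose a homomorphism from the quantum ring to $\Lambda^\C$, and denote the images of the $\zeta_a$ by the same letters. They are integral over $\Lambda_0^\C$, so they lie in $\Lambda_0^\C$.

By \eqref{rel}, $v(\zeta_0)\geq5/2$ and $v(\zeta_i)+v(\zeta_i-\zeta_0)=2\nu_i\leq4$. This forces $v(\zeta_i)=v(\zeta_i-\zeta_0)=\nu_i$, and then $v(\zeta_0)=5$. So $x_a=\zeta_a/r_a$ solves \eqref{xrel} and reduces to some $\epsilon\in\Gamma$. By the uniqueness in Hensel's lemma, the image of $c_1$ is $\lambda(\epsilon\kappa)$.

The characteristic polynomial of $c_1\star$ has degree $16$ and depends only on $Q$, so it is $\Gamma$-invariant. All the series $\lambda(\epsilon\kappa)$ are therefore roots, and they are distinct by (2). This proves (1).

For (3), put
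\[
\Phi':=\sum_{k\leq p}Q_0^k\Phi^{(k)}+Q_0^p\theta,\qquad\Psi:=\Phi-\Phi'.
\]
Define $x'$ and $\lambda'$ from $\Phi'$ as we defined $x$ and $\lambda$ from $\Phi$. By Lemma \ref{linear}, $\Phi'$ is $p$-integral. Modulo $T^{6p+4}$, the exponentials in \eqref{xrel} only involve $1/j!$ with $12j\leq6p+3$. Hence $x'$ and $\lambda'$ are $p$-integral modulo $T^{6p+4}$.

The estimates \eqref{orders} also hold for $Q_0^p\theta$, so $\partial_a\Psi=O(T^{6p})$ and $x-x'=O(T^{6p})$. Subtracting the two versions of the $i$-th equation of \eqref{xrel} gives
\[
2(x_i-x_i')=\partial_i\Psi(r)+O(T^{6p+3}).
\]
Also $r_0(x_0-x_0')=O(T^{6p+5})$. Substituting in \eqref{euler} and working modulo $T^{6p+4}$, we find
\[
\lambda-\lambda'\equiv\sum_ir_i\partial_i\Psi(r)+\Psi(r)-\sum_ar_a\partial_a\Psi(r)=\Psi(0,r_1,r_2,r_3)\equiv-Q_0^p\,\theta(0,r_1,r_2,r_3).
\]
In Lemma \ref{theta}, the unique term of lowest $T$-order has $(k_1,k_2,k_3)=(p-2,0,0)$. After multiplication by $Q_0^p$, its order is $6p+3$. So (3) holds with $c=-g_0^2g_{p-2}/(p!)^2$. \qed

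\begin{remark}
For $p=3$ we have $g_0=2$ and $g_1=-2$. So the coefficient of $T^{21}$ in $\lambda(1)$ lies in $\frac29+\Z_{(3)}$.
\end{remark}

\section{Algebras Defined over Finitely Generated Rings}
Call a series in $\Lambda^\C$ \emph{finitely defined} if its coefficients lie in a finitely generated subring of $\C$. By generic freeness, only finitely many primes are invertible in such a ring. So a series with rational coefficients is not finitely defined if infinitely many primes occur in its denominators.

\subsection{An Eisenstein Lemma}
\begin{lemma}\label{eisenstein}
Let $R\subset\C$ be a finitely generated ring and let $F_1,\dots,F_s\in\Lambda_0^R[[x_1,\dots,x_r]]$. Let $b\in(\Lambda_+^\C)^r$ be a common zero at which the Jacobian matrix has rank $r$. Then the entries of $b$ are finitely defined.
\end{lemma}
\begin{proof}
Keep $r$ of the equations, with Jacobian $J$, so that $c:=v(\det J(b))$ is finite. Adjoin to $R$ the inverse of the leading coefficient of $\det J(b)$, and the finitely many coefficients of $b$ with exponent at most $c$.

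Let $b'$ be a truncation of $b$ with coefficients in $R$ such that $\mu:=v(b-b')>c$. Then $\det J(b')$ and $\det J(b)$ have the same leading term. So $J(b')^{-1}$ has entries in $T^{-c}\Lambda_0^R$. Taylor's formula gives
\[
b-b'=-J(b')^{-1}F(b')+O(T^{2\mu-c}).
\]
Since $2\mu-c>\mu$, the coefficient of $T^\mu$ in $b$ lies in $R$. The exponents of $b$ tend to infinity, so induction finishes the proof.
\end{proof}

\subsection{The Obstruction}
\begin{proposition}\label{obstruction}
Let $B=(C,m)$ be a strictly unital gapped algebra over $\C$ with $\bar m_1=0$. Suppose that an odd $b\in C\otimes\Lambda_+^\C$ satisfies the following.
\begin{enumerate}
\item $m_0^b=\lambda\one$ and $m_1^b=0$.
\item If $u\in C\otimes\Lambda^\C$ is odd and $m_2^b(u,x)+m_2^b(x,u)=0$ for all $x$, then $u=0$.
\end{enumerate}
If $B$ is defined over a finitely generated ring, then $\lambda$ is finitely defined.
\end{proposition}
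\begin{proof}
Let $B$ be homotopy equivalent to $A\otimes_R\C$, with $R$ finitely generated. After inverting one element of $R$, the complex underlying $A$ splits as the sum of its cohomology, which is free, and a contractible complex. The tree formulas for the canonical model \cite[\S5.4]{FOOO09} involve only the operations and such a splitting. So we may assume that $A=(C',m')$ with $\bar m_1'=0$.

A homotopy equivalence $\ff:B\to A\otimes\C$ is then an isomorphism. Adjoin to $R$ the matrix entries of $\bar\ff_1^{\pm1}$. We may now assume that $C'$ is the $R$-span of a basis of $C$ containing $\one$, and that $\bar\ff_1=\id$. Then $\bar m_2'=\bar m_2$ is unital. By Proposition \ref{unit} over $R$, we may take $m'$ strictly unital. By Proposition \ref{unitalmap}, we may also take $\ff$ strictly unital.

Put $b':=\sum_k\ff_k(b,\dots,b)$. Inserting $b$ in $\ff$ gives a morphism $\mathfrak g$ from $m^b$ to $m'^{\,b'}$ with $\mathfrak g_0=0$. Here $\mathfrak g_1$ is invertible and fixes $\one$, and the $\mathfrak g_k$ with $k\geq2$ are normalized. The morphism equations of arities $0$, $1$ and $2$ therefore read
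\[
m_0'^{\,b'}=\lambda\one,\qquad m_1'^{\,b'}=0,\qquad m_2'^{\,b'}(\mathfrak g_1x,\mathfrak g_1y)=\mathfrak g_1m_2^b(x,y).
\]

The matrix entries of $m_1'^{\,u}$ are power series over $\Lambda_0^R$ in the coordinates of an odd element $u$, and they vanish at $u=b'$. Their derivative there is the map
\[
u\longmapsto m_2'^{\,b'}(u,\cdot)+m_2'^{\,b'}(\cdot,u),
\]
which is injective by (2). By Lemma \ref{eisenstein}, $b'$ is finitely defined. Hence so is $\lambda\one=\sum_km_k'(b',\dots,b')$.
\end{proof}

\begin{remark}
For $R=\Z$ the proof also applies to a free complex of infinite rank with finitely generated cohomology. Such a complex splits as above after inverting one integer.
\end{remark}

\subsection{Exterior Algebras}
Let $V$ be a free $R$-module with odd basis $v_1,\dots,v_n$.

\begin{definition}\label{potential}
A gapped structure $m$ on $\bigwedge V$ \emph{has potential} $W\in\Lambda_+^R[[x_1,\dots,x_n]]$ if the following hold.
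\begin{enumerate}
\item It is strictly unital, with $\bar m_1=0$.
\item The product $(-1)^{|x|}\bar m_2(x,y)$ is the exterior product.
\item $m_0^b=W(x)\one$ for $b=\sum x_jv_j$.
\end{enumerate}
\end{definition}

The Clifford algebra in the next proof goes back to Cho \cite{Cho05}.

\begin{lemma}\label{clifford}
Suppose that $m$ has potential $W$ over $\C$, and that $x\in(\Lambda_+^\C)^n$ is a non-degenerate critical point of $W$. If $m$ is defined over a finitely generated ring, then $W(x)$ is finitely defined.
\end{lemma}
\begin{proof}
Differentiating $m_0^b=W\one$ gives
\[
m_1^b(v_j)=\partial_jW\cdot\one,\qquad m_2^b(v_j,v_k)+m_2^b(v_k,v_j)=\partial_j\partial_kW\cdot\one.
\]
The curvature is a multiple of the strict unit, so $m_1^b$ is a derivation of $m_2^b$. The ordered products of the $v_j$ form a basis, as they do so modulo $\Lambda_+^\C$. Hence $m_1^b=0$ at the critical point.

The product is then associative. Over $\Lambda^\C$ it is the Clifford algebra of a non-degenerate form, whose graded centre consists of the scalars. So Proposition \ref{obstruction} applies.
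\end{proof}

\begin{proposition}\label{classification}
Let $R$ be a commutative ring, and let $W\in\Lambda_+^R[[x]]$ have its $T$-exponents in a discrete monoid.
\begin{enumerate}
\item There is a structure with potential $W$ and $\bar m=\bar m_2$.
\item Any two structures with potential $W$ are isomorphic.
\item Let $\varphi$ be a gapped substitution with $\varphi(x)\equiv x$ modulo $(x)^2$ and $\Lambda_+^R$. Then structures with potentials $W$ and $W\circ\varphi$ are isomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
For a normalized cochain $\phi$, put $\rho(\phi):=\sum_k\phi_k(b,\dots,b)$ with $b=\sum x_jv_j$. Graded commutativity gives $\rho\delta=0$. In arity $k$, the map $\rho$ induces an isomorphism from the $\delta$-cohomology onto $\bigwedge V\otimes R[x]_k$. Indeed, $\rho$ is restriction to the Koszul resolution, which sits in the normalized bar resolution as the symmetric tensors on $V$.

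(1) We construct normalized cochains $m^{[w]}$ of positive energy, for $w\geq2$, with $\rho(m^{[w]})$ equal to the corresponding part of $W\one$. We must solve $\delta m^{[w]}=-o$, where $o$ is the sum of the $m^{[u]}\circ m^{[u']}$ with $u+u'=w+1$ and $u,u'\geq2$. The earlier equations show that $o$ is a cocycle. Also $\rho(o)=0$, since $\rho(m^{[u']})$ is a multiple of $\one$ and $m^{[u]}$ is normalized. So a solution exists, and adding a cocycle gives it the required value of $\rho$.

(2) Let $\phi$ be normalized, even and of weight $\geq1$, and put $b':=b+\rho(\phi)$. The morphism equation gives
\begin{equation}\label{push}
(\phi_*m)_0^{b'}=W(x)\one.
\end{equation}
Suppose that $m$ and $m'$ have potential $W$ and agree below weight $w$. Then $m^{[w]}-m'^{[w]}$ is a cocycle killed by $\rho$, so it equals $\delta\phi$ for a normalized $\phi$ of weight $w-1$. After subtracting a cocycle, we may assume $\rho(\phi)=0$. By \eqref{gauge} and \eqref{push}, $\phi_*m$ has potential $W$ and agrees with $m'$ up to and including weight $w$. Now iterate.

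(3) Choose a normalized $\phi$ with $b+\rho(\phi)=\sum\varphi_j(x)v_j$. By \eqref{push}, $\phi_*$ takes a structure with potential $W\circ\varphi$ to one with potential $W$. Now apply (2).
\end{proof}

\section{Integral Forms of the Fukaya Algebra}
\subsection{Proof of Theorem \ref{MainResult}}
Let $X:=Y\times(\CP^1)^{n-4}$, where each extra factor has area $2$. Extend $\nu$ to $(5,1,2,2,1,\dots,1)$, and extend elements of $\Gamma$ by ones. The moment polytope of $X$ is
\[
0\leq u_0\leq5+u_1+u_2+u_3,\qquad0\leq u_a\leq2\nu_a\quad(1\leq a\leq n-1).
\]
We take $L:=L(\nu)$.

\begin{lemma}\label{critical}
Let $\bb\in H^2(X;\Lambda_+^\C)$ and $\epsilon\in\Gamma$. Then $\PO_\bb$ has a non-degenerate critical point $y\equiv\epsilon$ modulo $\Lambda_+^\C$. For $\bb=0$ and $\epsilon=1$, the critical value is
\[
2(n-3)T+4T^2+2T^5+O(T^6).
\]
\end{lemma}
\begin{proof}
Consider a non-basic class in Theorem \ref{toric}(2). It has Maslov index $2$, so its spherical part has Chern number at most $0$. That part therefore has $d_0\geq1$ and area at least $5$, and the whole class has area at least $6$. Thus
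\[
\PO_0=T^5\Big(y_0+\frac{y_1y_2y_3}{y_0}\Big)+\sum_{a\geq1}T^{\nu_a}(y_a+y_a^{-1})+O(T^6),
\]
and $\bb$ multiplies each monomial by an element of $1+\Lambda_+^\C$.

The equations $T^{-\nu_a}y_a\partial_{y_a}\PO_\bb=0$ reduce to
\[
y_0=y_1y_2y_3/y_0,\qquad y_a=y_a^{-1}\quad(a\geq1).
\]
The point $\epsilon$ is a non-degenerate solution, so Hensel's lemma applies. For $\bb=0$ and $\epsilon=1$ we get $y_0=1+O(T)$ and $y_a=1+O(T^3)$ for $a\geq1$. This gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
By Theorem \ref{toric}(3), the critical value for $\bb=0$ and $\epsilon=1$ is an eigenvalue of $c_1\star$ on $X$. By Theorem \ref{eigen}(1) and the product formula \cite{Beh99}, these eigenvalues have the form $\lambda(\epsilon')+2T(\pm1\pm\dots\pm1)$, with $\epsilon'\in\Gamma$ and $n-4$ signs.

Compare the coefficients of $T$, $T^2$ and $T^5$, using Theorem \ref{eigen}(2). This forces $\epsilon'=1$ and all signs positive. So the critical value is $\lambda(1)+2(n-4)T$.

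By Theorem \ref{eigen}(3), every odd prime occurs in a denominator of this series, so it is not finitely defined. By Theorem \ref{toric}(1) and Lemma \ref{clifford}, $\F(L)$ is not defined over a finitely generated ring.
\end{proof}

\subsection{Proof of Theorem \ref{MainBulk}}
\begin{proof}[Proof of (1)]
Take $\bb$ and $y'$ from Theorem \ref{toric}(4). For a fibre $L(u)$ and a local system $\epsilon$, put
\[
y_a=\epsilon_a(1+x_a),\qquad\varphi_a(x):=\log\big(y_a'(y)/\epsilon_a\big).
\]
Then $\varphi$ is gapped, and $\varphi_a\equiv\log(1+x_a)$ modulo $\Lambda_+^\C$. The potential $W$ of $\F(L(u),\epsilon,\bb)$ satisfies
\[
W\circ\varphi=\sum_jT^{\ell_j(u)}\prod_a\big(\epsilon_a(1+x_a)\big)^{w_{j,a}}.
\]
The right side has coefficients in $\Z[\epsilon_a^{\pm1}]$. Proposition \ref{classification}(1) gives an algebra over this ring with that potential. By Proposition \ref{classification}(3), its complexification is isomorphic to $\F(L(u),\epsilon,\bb)$.
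\end{proof}

\begin{proof}[Proof of (2)]
The degree two part of $\bb$ multiplies each $Q_a$ by an element of $1+\Lambda_+^\C$. So it amounts to a choice of $\kappa\in(1+\Lambda_+^\C)^4$ in \eqref{subst}. The degree zero part adds a constant $b_0$ to the potential. By Theorems \ref{toric}(3) and \ref{eigen}(1), the values at the sixteen critical points of Lemma \ref{critical} are, in some order, the series $b_0+\lambda(\epsilon\kappa)$.

Suppose that all sixteen algebras $\F(L,\epsilon,\bb)$, $\epsilon\in\Gamma$, are defined over finitely generated rings. By Lemma \ref{clifford}, these series have coefficients in one finitely generated ring $R$. We may assume that $R$ contains $1/2$ and $\sqrt{-1}$. Choose a prime $p$ that is not invertible in $R$, and put $R':=R\otimes\Z_{(p)}\subset\C$. Then $1/p\notin R'$.

For a character $\chi$ of $\Gamma$, let $\lambda_\chi$ be the sum of the monomials of $\lambda$ that transform by $\chi$. If $\chi\neq1$, then
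\[
\lambda_\chi(\kappa)=\frac1{16}\sum_\epsilon\chi(\epsilon)^{-1}\big(b_0+\lambda(\epsilon\kappa)\big)
\]
has coefficients in $R'$.

First take $\chi=\epsilon_a$. By Theorem \ref{eigen}(2), $\lambda_\chi=2\kappa_aT^{\nu_a}+O(T^8)$. These four equations express each coefficient of $\kappa_a$ through coefficients of $\kappa$ of order lower by at least $3$. Below order $6p-2$, they involve only the $c_k$ with $k<6p+3$, which are $p$-integral. By induction, all coefficients of $\kappa$ of order less than $6p-2$ lie in $R'$.

Now take $\chi=\epsilon_2\epsilon_3$. This character is non-trivial and differs from each $\epsilon_a$, so $\lambda_\chi=O(T^8)$. Hence the coefficient of $T^{6p+3}$ in $\lambda_\chi(\kappa)$ involves $\kappa$ only up to order $6p-5$. The monomial $Q_0^pr_1^{p-1}r_2r_3$ transforms by $\chi$, so Theorem \ref{eigen}(3) shows that this coefficient lies in $c+R'$. Thus $c\in R'$. Since $c$ has $p$-adic valuation $-2$, we get $1/p\in R'$, a contradiction.
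\end{proof}

\appendix
\section{Floer Theory of Toric Fibres}
Let $X$ be a compact toric manifold with moment polytope $\{u:\ell_j(u)\geq0\}$. Let $w_j\in\Z^n$ be the primitive gradient of $\ell_j$, and give the fibre $L(u)$ its standard spin structure. We normalize areas so that the basic disk class $\beta_j$ has area $\ell_j(u)$. Put $z_j:=T^{\ell_j(u)}y^{w_j}$.

Bulk classes are represented by torus-invariant cycles with coefficients in $\Lambda_+^\C$. A class $b_0$ of degree zero adds $b_0\one$ to $m_0$. The following results are due to Fukaya-Oh-Ohta-Ono.

\begin{theorem}\label{toric}\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S\S4, 11, 12]{FOOO10}, \cite{FOOO11})} There is a convergent Laurent series $\PO_\bb(y)$ such that the canonical model of $\F(L(u),\epsilon,\bb)$ on $H^*(L(u);\C)=\bigwedge H^1(L(u);\C)$ has potential $W(x)=\PO_\bb(\epsilon e^x)$, in the sense of Definition \ref{potential}.
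\item \textup{(\cite[\S11]{FOOO10}, \cite{FOOO11})} If $\bb$ has degree two, then
\[
\PO_\bb=\sum_{\mu(\beta)=2}n_\beta\,e^{\bb\cdot\beta}T^{\omega(\beta)}y^{\partial\beta},\qquad n_{\beta_j}=1.
\]
Any other class with $n_\beta\neq0$ is a non-empty sum of basic classes plus a non-zero effective curve class.
\item \textup{(\cite[Theorem 1.1.4]{FOOO16})} If $\bb$ has degree two, the critical values of $\PO_\bb$ over the interior of the polytope are the eigenvalues of $\bb$-deformed quantum multiplication by $c_1(X)$, counted with multiplicity.
\item \textup{(\cite[Theorem 2.8.1(1)]{FOOO16})} There are a gapped bulk class $\bb$ and a gapped coordinate change $y'$, both independent of $u$, such that $\PO_\bb(y'(y))=\sum_jz_j$. At each interior point $u$, the quotient $y_a'/y_a$ is $1$ plus a convergent Laurent series of positive valuation.
\end{enumerate}
\end{theorem}

\section{The Mirror Theorem}
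We identify the symplectic and the algebraic Gromov-Witten invariants of a projective manifold, as in \cite{LT99}, \cite{Sie99}. For $\tau\in H$, let $\star_\tau$ be the big quantum product. With dual bases $\phi_\mu,\phi^\mu$ of $H$, let
\[
S_\tau\phi:=\phi+\sum_\mu\phi^\mu\Big\langle\!\Big\langle\frac{\phi_\mu}{z-\psi},\phi\Big\rangle\!\Big\rangle_\tau
\]
be Givental's operator. The string equation, the topological recursion relation and the divisor equation give
\begin{equation}\label{Sprop}
\begin{gathered}
S_\tau1=1+\tau/z+O(z^{-2}),\qquad z\partial_\phi S_\tau=S_\tau\circ(\phi\,\star_\tau),\\
(\xi_a+zQ_a\partial_{Q_a})S_\tau=S_\tau\circ(\xi_a\star_\tau).
\end{gathered}
\end{equation}
Here $\partial_\phi$ differentiates $\tau$ in the direction $\phi$. The big $I$-function of a smooth projective toric variety lies on Givental's Lagrangian cone, with no positivity assumption; see \cite[Theorem 3.3 and \S5]{CFK16}, and also \cite{Giv16}, \cite{Iri17}. For $Y$ this is the following statement.

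\begin{theorem}\label{mirror}
There are $\sigma\in H[[t,Q]]$ and $\Upsilon\in H[z][[t,Q]]$, with $\sigma\equiv0$ and $\Upsilon\equiv1$ modulo $(t,Q)$, such that $I=S_\sigma\Upsilon$.
\end{theorem}

\end{document}
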